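\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\coll}{\mathop{\smallint}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\x}{\mathsf{x}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}
\title{Recovering Causality by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantitative collapse of thin concurrent games replaces a strategy by a table of numbers, which count its witnesses for each position of the game. A position does not say what caused its moves. We show that the causal order can nevertheless be read back from the numbers.

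On Hyland--Ong arenas, under a finite branching condition, two deterministic strategies with the same collapse have the same event structure, up to Player's copy indices. They need not be finite, total, sequential or innocent. For nondeterministic strategies with independent threads, the collapse determines how often each causal order occurs. In both cases it determines the collapse of every composition, even in the presence of deadlocks. With races, this can fail.

The same idea yields a B\"ohm theorem for probabilistic PCF with full recursion: observational equivalence is a normal form bisimilarity which forgets the order of calls.
\end{abstract}

\section{Introduction}

A \emph{concurrent strategy} \cite{cg2} describes a program through its events and their causal dependencies. A \emph{weighted relation} \cite{lmmp} describes it through one number for each position of the game. Clairambault \cite{count} showed how to pass from the first description to the second when moves can be replicated. His \emph{collapse} $\coll\sigma$ counts the configurations of $\sigma$ that reach a given position up to a change of Player's copy indices. It turns composition into matrix multiplication, as long as there is no deadlock; see also \cite{cp21}.

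How much does the collapse forget? Blondeau-Patissier and Clairambault \cite{bpc} studied this question for the \emph{set} of positions of a sequential innocent strategy. They proved that this set determines the strategy if it is finite and total, and that it does not in general. Tsukada and Ong \cite{to} obtain an injective collapse by tagging moves, which requires an infinite interpretation of the ground type. For concurrent strategies, where a move may wait for many others, one might expect a serious loss. Deadlocks, for instance, are defined by the very order that the collapse erases.

Our first result, Theorem \ref{th:main}, is that the counts retain this order. It holds for locally finite strategies on arenas that are either deterministic or have independent threads. The first class permits arbitrary joins, including joins between copies of the same Opponent move. The second permits nondeterminism, and lets Player fork and join its own threads.

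Our second result concerns the language that motivated the collapse. Ehrhard, Pagani and Tasson \cite{ept} proved that two programs of probabilistic PCF are observationally equivalent iff they denote the same power series. This leaves the task of saying which programs do. The games model of \cite{lics18} does not say it, as it is fully abstract only after a quotient. Theorem \ref{th:bohm} gives the answer at all types: equivalent programs return each result after the same multisets of calls, with the same weights and hereditarily equivalent arguments. For the \emph{untyped} probabilistic $\lambda$-calculus, separation is due to Leventis \cite{lev}; see also \cite{cp18}. The untyped contexts used there are not available in PCF.

Both proofs let Opponent play $n$ copies of a move and study the counts as functions of $n$. Dependence on these copies contributes a polynomial factor that vanishes at $n=0$. We separate this factor from the rest of the count, and set $n=0$ in the factor alone. Using multiplicities to expose structure goes back to work on proof nets by Tortora de Falco and de Carvalho \cite{tdf,dc}, and is central in \cite{bpc}. Recovering a structure from counts by interpolation is familiar from graph homomorphisms \cite{lov,dvo}.

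\paragraph{Outline.} Section \ref{sec:prelim} recalls what we use of thin concurrent games. Section \ref{sec:towards} explains the obstacle posed by races, and reduces the problem to counting plays. Section \ref{sec:faithful} solves it. Section \ref{sec:pcf} treats probabilistic PCF and can be read independently. Section \ref{sec:epilogue} discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminology}

An \emph{arena} is a countable forest $A$ of \emph{moves}, whose polarities alternate along edges. We write $!A$ for its Hyland--Ong exponential \cite{cg2}. An event of $!A$ consists of a move, its \emph{label}, with a copy index in $\N$ for that move and for each of its ancestors. The \emph{index} of the event is that of the move itself. Symmetries are the label-preserving order-isomorphisms between configurations. A symmetry is \emph{positive} if it preserves the indices of negative events, and \emph{negative} if it preserves those of positive events.

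\emph{Strategies} $\sigma:S\to{!A}$ are the $\sim$-strategies of \cite{cg2}. Events of $S$ inherit labels, polarities and indices. The \emph{justifier} of $s$, if any, is the event below $s$ displayed as the parent of $\sigma s$. We rely on two facts. The first is receptivity and courtesy. The last sentence of the second is Lemma B.4 of \cite{cg2}, read on $!A$.

\begin{itemize}
\item[(S1)] Let $s$ be a positive event, $a$ a child of its label, and $i\in\N$. Exactly one event has justifier $s$, label $a$ and index $i$. Its only immediate cause is $s$, and it can be added to any configuration containing $s$. The same holds for negative roots $a$, with no justifier and no cause. There are no other negative events, and $s$ has no other immediate successors.
\item[(S2)] Symmetries of $S$ are order-isomorphisms preserving labels and justifiers. They are closed under composition, inverse, and restriction to configurations. Given a configuration $X$ and new indices for its negative events, distinct on events sharing label and justifier, exactly one symmetry $X\cong_S Y$ gives them these indices.
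\end{itemize}

A configuration is \emph{$+$-covered} if its maximal events are positive. By (S1), deleting the maximal negative events of a configuration leaves a $+$-covered one. As in \cite{count}, each symmetry class $\x$ of configurations of $!A$ has a fixed canonical representative $\underline{\x}$, and
\[
(\coll\sigma)_\x=\bigl|\{X \text{ a $+$-covered configuration of } S\mid \sigma X\cong^+\underline{\x}\}\bigr|\,.
\]

\begin{definition}
A strategy is \textbf{locally finite} if, for every $k$ and every finite set $B$ of moves, it has up to symmetry finitely many $+$-covered configurations with labels in $B$ and at most $k$ positive events.
\end{definition}

This does not bound the depth. For instance, it holds for every deterministic sequential innocent strategy. \emph{All strategies on $!A$ below are locally finite.}

\subsection{Positions and realizations}

It will be convenient to name the events of a witness. A \emph{position} is a finite forest $x$ labelled in $A$, with roots labelled by roots and children by children. Up to isomorphism, positions are the symmetry classes of configurations of $!A$.

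\begin{definition}
A \textbf{realization} of $x$ in $\sigma$ is an injection $r:x\to S$ onto a configuration, preserving labels and sending parents to justifiers, taken up to composition with symmetries of $S$. We write $R_\sigma(x)$ for the set of realizations, $W_\sigma(x)$ for its cardinal, and $\le_r$ for the causal order that $r$ induces on $x$.
\end{definition}

By (S2), once indices are chosen for the negative nodes of $x$, each realization has exactly one representative with these indices. We use such representatives whenever we speak of the events of a realization. By (S1), a positive leaf of $x$ is always maximal for $\le_r$. Moreover, if $o$ is a negative leaf, each realization of $x\setminus\{o\}$ extends to exactly one realization of $x$ in which $o$ is maximal.

\begin{lemma}\label{lem:start}
The numbers $W_\sigma(x)$ are finite, and are determined by $\coll\sigma$.
\end{lemma}
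\begin{proof}
Let $W^+_\sigma(x)$ count the $+$-covered realizations; it is finite by local finiteness. Let $\x$ be the class of $x$, and index $x$ as $\underline{\x}$. A $+$-covered realization is then a $+$-covered configuration with a chosen positive symmetry to $\underline{\x}$. Hence $W^+_\sigma(x)$ is $(\coll\sigma)_\x$ times the number of positive endosymmetries of $\underline{\x}$. Sorting realizations by their set $Z$ of maximal negative nodes gives
\[
W_\sigma(x)=\sum_Z W_\sigma^+(x\setminus Z)\,,
\]
where $Z$ ranges over the sets of negative leaves of $x$.
\end{proof}

\section{Towards a Faithful Collapse}\label{sec:towards}

\subsection{Causal counts and races}

The \emph{causal counts} of $\sigma$ are the numbers
\[
W_\sigma(x,\le)=\bigl|\{r\in R_\sigma(x)\mid {\le_r}={\le}\}\bigr|\,,
\]
for $x$ a position and $\le$ a partial order on $x$. Lemma \ref{lem:start} gives their sum over all orders, and we want the individual terms.

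\begin{example}
Let $A$ consist of a negative root $a$ and positive roots $b,c$. Consider the strategy answering each copy of $a$ by a copy of $b$. After $n$ copies of $a$, the sets of available answers have generating polynomial $(1+t)^n$. Now require one distinguished $b$ and count the sets of further answers. We get
\[
n\,(1+t)^{n-1}\,.
\]
The exponent records what Player could still do with the copies of $a$. The factor $n$ records that the distinguished $b$ has already used one.
\end{example}

A race can confuse these two roles of $n$. If only one copy of $a$ may be answered, the available answers have generating polynomial $1+nt$. This leads to an actual loss of information.

\begin{example}\label{ex:race}
On the same arena, take events $a_i,b_i,c_i$ for $i\in\N$, where $a_i$ causes $b_i$ and $c_i$. Add two events $b_*,c_*$ with no cause. Display $b_i,c_i$ with index $i+1$ and $b_*,c_*$ with index $0$, and let symmetries rename $i$. Put all pairs of distinct positive events in conflict, with these exceptions:
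\[
\text{in $\sigma$, the pairs } \{b_i,c_*\}\,;\qquad\qquad \text{in $\tau$, the pairs } \{b_*,c_i\}\,.
\]
Both strategies have one witness for each of the positions $\emptyset$, $b$, $c$, $ab$, $ac$, $abc$, and no others. So $\coll\sigma=\coll\tau$. Yet on $abc$, the move $a$ causes $b$ in $\sigma$ and causes $c$ in $\tau$. An Opponent who plays $a$ only after $b$ reaches $abc$ against $\tau$, but not against $\sigma$.
\end{example}

We consider two ways of excluding this. Call distinct negative events \emph{twins} if they have the same label and the same justifier, if any.

\begin{definition}\label{def:classes}
A strategy is \textbf{deterministic} if all its finite down-closed sets of events are configurations. It has \textbf{independent threads} if:
\begin{itemize}
\item[(a)] no event lies above two twins;
\item[(b)] a finite down-closed set containing twins $o_1,\dots,o_n$, $n\ge 2$, is a configuration provided that, for every $i$, it becomes one on removing the events strictly above the $o_j$ with $j\ne i$.
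\end{itemize}
\end{definition}

Neither class contains the other. Sequential innocent strategies, deterministic or not, have independent threads.

\subsection{From plays to causal orders}

We shall uncover the causal order one negative node at a time.

A \emph{$q$-marked position} is a position $x$ with distinct negative nodes $m_1,\dots,m_q$, the \emph{marks}, and subsets $U_1,\dots,U_q$ of $x$. Its realizations are those $r$ such that
\[
U_i=\{e\in x\mid m_i\le_r e\}\qquad(1\le i\le q)\,,
\]
and we keep the notations $R_\sigma(x)$ and $W_\sigma(x)$. The \emph{colour} of a node $e$ is $\{i\mid e\in U_i\}$. In any realization, an unmarked negative node has the colour of its parent, or the empty colour if it is a root. We only consider marked positions with this property. Two strategies are \emph{$q$-balanced} if $W_\sigma(x)=W_\tau(x)$ for all $q$-marked $x$.

A \emph{subposition} $y\subseteq x$ is a subset closed under parents and containing the marks. We say that $r$ \emph{cuts at} $y$ if $y$ is down-closed for $\le_r$; it then restricts to a realization of $y$.

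A \emph{play from $y$} is a sequence $w=e_1\dots e_k$ of new labelled and coloured nodes, each of which is a root or has its parent in $y$ or earlier in $w$. No alternation is required. Write $yw$ for the resulting marked position. A realization of $yw$ \emph{follows} $w$ if it cuts at $ye_1\dots e_i$ for all $0\le i\le k$. For $r\in R_\sigma(y)$, set
\[
\ext{w}(r)=\bigl|\{r'\in R_\sigma(yw)\mid r' \text{ follows $w$ and restricts to } r\}\bigr|\,,
\qquad
W_\sigma(y;w)=\sum_{r\in R_\sigma(y)}\ext{w}(r)\,.
\]

\begin{lemma}\label{lem:marks}
Suppose that $W_\sigma(y;w)=W_\tau(y;w)$ for all $q$-marked $y$ and all plays $w$ from $y$. Then $\sigma$ and $\tau$ are $(q+1)$-balanced.
\end{lemma}
\begin{proof}
For $y$ a subposition of a $q$-marked $x$, let $W_\sigma(x\mid y)$ count the realizations of $x$ that cut at $y$. We first show that $W_\sigma(x\mid y)=W_\tau(x\mid y)$.

Suppose $y\neq x$ and $r$ cuts at $y$. Then $1=\sum_Z(-1)^{|Z|+1}$, summing over the nonempty sets $Z$ of $\le_r$-minimal elements of $x\setminus y$. Such elements are roots or have their parent in $y$. Given any set $Z$ of nodes of this kind, list it with the positive nodes first. By (S1), $Z$ consists of minimal elements iff $r$ cuts at each stage of adding this list to $y$. Repeating this from $y\cup Z$, we write the indicator of ``$r$ cuts at $y$'' as an integer combination of indicators of ``$r$ follows $w$'', where $w$ enumerates $x\setminus y$. The coefficients depend only on $x$ and $y$. Summing over $r$ proves the claim.

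Now let $x$ be $(q+1)$-marked. We may assume that it has a realization in $\sigma$ or $\tau$, and renumber the marks so that $m=m_{q+1}$ is maximal among them in this realization. Put $U=U_{q+1}$, and let $x'$ be $x$ with $m$ unmarked and $U$ forgotten. Then $y=x'\setminus U$ is a subposition, and every negative node of $U\setminus\{m\}$ has its parent in $U$.

A realization of $x'$ realizes $x$ iff it cuts at $y$ and no node of $U\setminus\{m\}$ is minimal in $U$. The only candidates are the positive nodes of $U$ having no parent in $U$. For a set $Z$ of candidates, a realization cuts at $y$ with all of $Z$ minimal in $U$ iff it cuts at $y\cup Z$, since the nodes of $Z$ are positive leaves of $y\cup Z$. By inclusion--exclusion,
\[
W_\sigma(x)=\sum_Z(-1)^{|Z|}\,W_\sigma(x'\mid y\cup Z)\,,
\]
and likewise for $\tau$.
\end{proof}

\section{Faithfulness of the collapse}\label{sec:faithful}

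It remains to pass from counts of positions to counts of plays. In the next two subsections, $\sigma$ and $\tau$ are $q$-balanced and all positions are $q$-marked. We drop the subscript in statements that apply to both.

Both arguments use the following decomposition. Let $o_1,\dots,o_d$ be negative nodes that can be added to $y$. For $n\in\N^d$, let $y_n$ be $y$ with $n_s$ new leaves copying $o_s$, for each $s$. A copy is \emph{used} by $r\in R(y_n)$ if it is not maximal for $\le_r$. Let $K(j)\subseteq R(y_j)$ be the set of realizations using all copies, which we call \emph{cores}. Thus $K(0)=R(y)$.

A realization of $y_n$ amounts to a choice of used copies, in one of $\binom{n}{j}=\prod_s\binom{n_s}{j_s}$ ways, and a core in $K(j)$. Used copies lie in the $+$-covered part of a configuration. By local finiteness, their number is bounded in terms of the labels and the number of positive events. In particular, there are finitely many cores altogether.

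\subsection{Deterministic strategies}

Assume that $\sigma$ and $\tau$ are deterministic. We shall compare the joint distributions of the numbers $\ext{w}(r)$, as $r$ ranges over $R(y)$.

\begin{lemma}\label{lem:forget}
Let $c$ be a positive leaf of $z$, let $r\in R(z)$ restrict to $r'$ on $z\setminus\{c\}$, and let $w$ be a play from $z\setminus\{c\}$. Then
\[
\ext{w}(r')=\ext{w}(r)+\sum_e\ext{w_e}(r)\,.
\]
Here $e$ ranges over the letters of $w$ with the parent, label and colour of $c$, and $w_e$ is $w$ with $e$ deleted and its children attached to $c$.
\end{lemma}
\begin{proof}
Give all negative nodes distinct indices. An extension of $r'$ following $w$ sends either no letter or exactly one letter $e$ to the event $r(c)$. Add $r(c)$ to each intermediate configuration that lacks it; by determinism, the results are configurations. We obtain an extension of $r$ following $w$ in the first case, and following $w_e$ in the second. This is reversible, because $r(c)$ stays maximal until one of its children is played.
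\end{proof}

Say that a play has \emph{depth at most $k$} if its sequence of polarities is a subsequence of the alternating sequence $\cdots-+-+$ of length $k$. Every play has finite depth, and deleting letters does not increase it. Let $C(k)$ be the statement:
\begin{quote}
For every $y$ and every finite set $\W$ of plays from $y$ of depth at most $k$, the multiset of vectors $(\ext{w}(r))_{w\in\W}$, for $r\in R(y)$, is the same for $\sigma$ and $\tau$.
\end{quote}
Then $C(0)$ says that $\sigma$ and $\tau$ are $q$-balanced. A play of depth at most $k+1$ either has depth at most $k$, or is $ew$ with $w$ of depth at most $k$. In the latter case $e$ is positive for $k$ even and negative for $k$ odd.

\begin{lemma}\label{lem:pos}
For $k$ even, $C(k)$ implies $C(k+1)$.
\end{lemma}
\begin{proof}
Let $\W$ consist of plays $w$ and $pw$, with $w$ of depth at most $k$ and $p$ positive. Identify first letters $p$ with the same parent, label and colour. For $r\in R(y)$, let $u(r)$ be the vector of values $\ext{w}(r)$ on the plays of the first kind. For $r'\in R(yp)$, let $v(r')=(\ext{w}(r'))_{pw\in\W}$. Every such $r'$ cuts at $y$. Let $N_{p,v}(r)$ count those that restrict to $r$ and satisfy $v(r')=v$. Only finitely many pairs $(p,v)$ occur, and
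\[
\ext{pw}(r)=\sum_v v_w\,N_{p,v}(r)\,.
\]
So it suffices to compare the multisets of the tuples $(u(r),(N_{p,v}(r))_{p,v})$.

Fix a vector $u$ and natural numbers $h_{p,v}$. Form $z$ by adding to $y$, for each $(p,v)$, $h_{p,v}$ leaves copying $p$, to which we assign the vector $v$. By determinism,
\[
\sum_{r\,:\,u(r)=u}\ \prod_{p,v}N_{p,v}(r)\,(N_{p,v}(r)-1)\cdots(N_{p,v}(r)-h_{p,v}+1)
\]
counts the realizations of $z$ whose restriction to $y$ has vector $u$, and whose restriction to $y$ plus any one new leaf has the vector assigned to that leaf. By repeated use of Lemma \ref{lem:forget}, these vectors are fixed linear functions of the values of plays from $z$ of depth at most $k$. By $C(k)$, the count is the same for $\sigma$ and $\tau$. Falling factorials span all polynomials, so by interpolation these counts determine the finite multisets in question.
\end{proof}

The negative step is where replication is used.

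\begin{lemma}\label{lem:neg}
For $k$ odd, $C(k)$ implies $C(k+1)$.
\end{lemma}
\begin{proof}
Let $\W$ consist of plays $w$ and $o_sw$, with $w$ of depth at most $k$ and $o_1,\dots,o_d$ negative. For $r\in R(y_n)$ define $F(r)\in\N^\W$ by
\[
F(r)_w=\ext{w}(r)\,,\qquad\qquad F(r)_{o_sw}=\sum_{o\text{ a copy of }o_s}\ext{w[o/o_s]}(r)\,,
\]
where $w[o/o_s]$ attaches the children of $o_s$ to $o$. Permuting the copies of $o_s$ does not change $F(r)$. By $C(k)$, for each $n$ the multiset of the $F(r)$ is the same for $\sigma$ and $\tau$.

Take a core $\kappa\in K(j)$. For $n\ge j$, let $\kappa^n\in R(y_n)$ be its extension by unused copies. We claim that $F(\kappa^n)$ is polynomial in $n$. For an extension counted by a coordinate of $F(\kappa^n)$, let $I$ be the set of copies, unused in $\kappa^n$, that become non-maximal in the extension or are the chosen copy $o$. The other unused copies can be deleted, and restored in exactly one way. So the number of extensions with a given $I$ depends only on $\kappa$ and on the vector $i\in\N^d$ counting the elements of $I$. By local finiteness it vanishes for all but finitely many $i$. Thus
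\[
F(\kappa^n)=P_\kappa(n)\,,\qquad\text{where}\quad P_\kappa(n)=\sum_i c_{\kappa,i}\binom{n-j}{i}
\]
is a vector of polynomials. For such a vector $P$, put
\[
c^P(n)=\sum_j\binom{n}{j}\,\bigl|\{\kappa\in K(j)\mid P_\kappa=P\}\bigr|\,,
\]
which is again a polynomial. The multiset of the $F(r)$ consists of $c^P(n)$ copies of $P(n)$, for each $P$.

Finitely many $P$ occur for $\sigma$ or $\tau$. They take pairwise distinct values wherever the nonzero polynomial $\Delta(n)=\prod_{P\neq P'}\|P(n)-P'(n)\|^2$ does not vanish. Hence $\Delta\cdot(c^P_\sigma-c^P_\tau)$ vanishes on $\N^d$, and so $c^P_\sigma=c^P_\tau$. Evaluating at $0$, we find that the multiset of \emph{polynomials} $P_r$, for $r\in K(0)=R(y)$, is the same for $\sigma$ and $\tau$. Finally,
\[
\ext{w}(r)=P_r(0)_w\,,\qquad\qquad \ext{o_sw}(r)=P_r(1_s)_{o_sw}\,,
\]
where $1_s$ is the $s$-th unit vector. This gives $C(k+1)$.
\end{proof}

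\begin{proposition}\label{prop:det}
If $\sigma,\tau$ are deterministic and $q$-balanced, then $W_\sigma(y;w)=W_\tau(y;w)$ for all $q$-marked $y$ and all plays $w$ from $y$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:pos} and \ref{lem:neg}, $C(k)$ holds for all $k$. Take $\W=\{w\}$ and sum.
\end{proof}

\subsection{Strategies with independent threads}

In the presence of conflict, extensions cannot be combined freely, and the proof of Lemma \ref{lem:pos} breaks down. Independence provides a substitute: unused copies contribute a pure exponential.

\begin{proposition}\label{prop:ind}
If $\sigma,\tau$ have independent threads and are $q$-balanced, then $W_\sigma(y;w)=W_\tau(y;w)$ for all $q$-marked $y$ and all plays $w$ from $y$.
\end{proposition}
\begin{proof}
A \emph{round} is a block of positive letters followed by a block of negative letters, both possibly empty. Say that $w$ has \emph{form $(k,h)$} if it consists of $h$ negative letters followed by $k$ rounds. We use lexicographic induction on $(k,h)$, for all $y$ at once. The case $(0,0)$ is the hypothesis. If $h=0<k$, write $w=uw'$ with $u$ the first positive block. Every realization of $yu$ follows $u$, so $W(y;w)=W(yu;w')$, and $w'$ has $k-1$ rounds.

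Now let $w=ow'$ with $o$ negative and $w'$ of form $(k,h-1)$. Let $y_n$ be $y$ with $n$ copies of $o$. Give distinct even indices to the negative nodes of $y_n$, and distinct odd indices to the negative letters of $w'$.

An \emph{unfolding} of $r\in R(y_n)$ is a configuration $X\supseteq r(y_n)$ in which each event has a \emph{role}. For $e\in y$ the event $r(e)$ has role $e$, and the $n$ copies have role $o$. The remaining events are called new, and their roles are letters of $w'$. We require that:
\begin{itemize}
\item[(i)] a new event has the label and colour of its role, and the role of its justifier is the parent of its role;
\item[(ii)] for a negative letter $e$ of $w'$, the events of role $e$ have the index of $e$; exactly one is justified by each event whose role is the parent of $e$, and there is exactly one if $e$ is a root;
\item[(iii)] if $s<s'$ are new, the role of $s$ strictly precedes that of $s'$ in $w'$.
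\end{itemize}
Take a variable $t_p$ for each positive letter $p$ of $w'$. Let $t^X$ be the product of the variables of the roles of the new positive events, and let $Z_n$ be the sum of $t^X$ over all unfoldings of all $r\in R(y_n)$. By local finiteness, a configuration enables finitely many positive events with a given label. Adding one role at a time, we see that $Z_n$ is a finite sum.

\emph{First, $Z_n$ is the same for $\sigma$ and $\tau$.} Sort unfoldings by the isomorphism type, over $y_n$, of their justification forest labelled by roles. Listing the new nodes of such a forest role by role gives a play $w''$ from $y_n$, of form $(k,h-1)$. Condition (iii) amounts to following $w''$, since by (S1) two comparable events of the same polarity have an event of the other polarity between them. So the number of unfoldings of this type is $W(y_n;w'')$ divided by the number of role-preserving automorphisms of the forest over $y_n$. The induction hypothesis applies.

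\emph{Second, $Z_n$ is an exponential polynomial.} Take an unfolding, and delete the unused copies and all events above them. What remains is an unfolding $X_0$ of a core in some $K(j)$. Let $\varphi_{X_0}$ be the generating polynomial of the ways to extend $X_0$ by events above one further copy. It has constant term $1$, and by (S2) it does not depend on the index of this copy. By conditions (a) and (b) of Definition \ref{def:classes}, the parts above different unused copies are disjoint and can be chosen independently. Therefore
\[
Z_n=\sum_j\binom{n}{j}\sum_{X_0\text{ over }K(j)}t^{X_0}\,\varphi_{X_0}^{\,n-j}=\sum_\varphi c_\varphi(n)\,\varphi^n\,.
\]
The last sum is over finitely many distinct nonzero $\varphi\in\mathbb{Q}(t)$, and each $c_\varphi$ is a polynomial over $\mathbb{Q}(t)$. In characteristic zero, such an expression is determined by the sequence $(Z_n)$. Hence so is
\[
\sum_\varphi c_\varphi(0)\,\varphi=\sum_{X_0\text{ over }K(0)}t^{X_0}\,\varphi_{X_0}\,.
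\]
This enumerates the unfoldings of the realizations of $yo$ that cut at $y$. Its coefficient of $\prod_pt_p$ counts those in which each role occurs once, and so equals $W(y;w)$.
\end{proof}

\subsection{Wrapping up}

We need one result of \cite[Section 5]{count}, in the form established there before deadlock-freeness is assumed. Let $\gamma$ be a strategy from $!A$ to a representable game $C$, and $\z$ a symmetry class of $C$. Then
\begin{equation}\label{eq:comp}
|\mathcal{S}_+(\z)|\cdot(\coll(\gamma\odot\sigma))_\z=\sum_\x\frac{N(\x,\z)}{|\mathcal{S}(\x)|}\,.
\end{equation}
Here $\mathcal{S}$ and $\mathcal{S}_+$ denote the groups of endosymmetries and of positive endosymmetries of the representative. The number $N(\x,\z)$ counts the pairs consisting of
\begin{itemize}
\item a $+$-covered configuration of $\sigma$, with a positive symmetry to $\underline{\x}$, and
\item a $+$-covered configuration of $\gamma$, with a negative symmetry to $\underline{\x}$ on $!A$ and a positive symmetry to $\underline{\z}$ on $C$,
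\end{itemize}
such that gluing the two causal orders along $\underline{\x}$ creates no cycle.

\begin{theorem}\label{th:main}
Let $\sigma:S\to{!A}$ and $\tau:T\to{!A}$ be locally finite strategies, both deterministic or both with independent threads. The following are equivalent:
\begin{itemize}
\item[(1)] $\coll\sigma=\coll\tau$;
\item[(2)] $\sigma$ and $\tau$ have the same causal counts;
\item[(3)] $\coll(\gamma\odot\sigma)=\coll(\gamma\odot\tau)$ for every strategy $\gamma$ from $!A$ to a representable game.
\end{itemize}
In the deterministic case, they are also equivalent to:
\begin{itemize}
\item[(4)] there is an isomorphism of event structures $S\cong T$ preserving labels, justifiers, and the indices of negative events.
\end{itemize}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By Lemma \ref{lem:start}, the strategies are $0$-balanced. By Proposition \ref{prop:det} or \ref{prop:ind} and Lemma \ref{lem:marks}, they are $q$-balanced for every $q$. Mark all negative nodes of a position. The sets $U_i$ then determine $\le_r$, because by (S1) a node lies strictly above a positive node iff it lies above one of its children.

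$(2)\Rightarrow(3)$. The first component of a pair counted by $N(\x,\z)$ is a $+$-covered realization $r$ of $\underline{\x}$. Being $+$-covered, and forming no cycle with a given second component, depend only on $\le_r$. Apply \eqref{eq:comp}.

$(3)\Rightarrow(1)$. Take for $\gamma$ the copycat strategy, which is neutral up to isomorphism \cite{cg2}.

$(4)\Rightarrow(2)$. The isomorphism transports realizations with fixed indices.

$(2)\Rightarrow(4)$. Exhaust $A$ by finite sets $B_1\subseteq B_2\subseteq\cdots$. Let $S_n$ be the set of events whose down-closure has at most $n$ events, labels in $B_n$, and negative indices below $n$. It is down-closed, and finite by Lemma \ref{lem:start}, so it is a configuration. Define $T_n$ likewise. View $S_n$ as an indexed position with a causal order. By (2), it embeds onto a configuration of $T$ with the same order and negative indices, which must lie in $T_n$. Symmetrically, $T_n$ embeds in $S_n$. So there is an isomorphism $S_n\cong T_n$ of the required kind. There are finitely many for each $n$, and those for $n+1$ restrict to those for $n$. K\"onig's lemma concludes.
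\end{proof}

In (3) nothing is assumed of $\gamma$. It may have state and races, and may deadlock with $\sigma$.

\section{A B\"ohm theorem for probabilistic PCF}\label{sec:pcf}

Theorem \ref{th:main} does not directly describe the equivalence of probabilistic programs. The weighted relational semantics of PCF keeps only the positions where each call receives exactly one answer, and recursion creates infinitely branching choices. The first difference hides the order of calls. To handle the second, we replace finite sums of exponentials by atomic measures.

\subsection{Runs and bisimulations}

We take the language of \cite{ept}. Types are built from $\iota$ by $\to$, and terms are
\[
\underline{n}\mid x\mid\lambda x.M\mid MN\mid\mathsf{succ}\,M\mid\mathsf{if}(M,P,z.Q)\mid\mathsf{coin}(p)\mid\mathsf{fix}\,M\,.
\]
The conditional continues with $P$ on $\underline{0}$ and with $Q[\underline{n}/z]$ on $\underline{n+1}$. Reduction is by name, under the contexts $E::=[\,]\mid EN\mid\mathsf{succ}\,E\mid\mathsf{if}(E,P,z.Q)$. Terms are \emph{observationally equivalent}, written $M\simeq M'$, if they reduce to $\underline{0}$ with the same probability in every closing context of type $\iota$.

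We use the following from \cite{ept}. A type $A$ has a countable \emph{web}, and a set $\PP(A)$ of nonnegative vectors indexed by it. This set is convex, down-closed, closed under increasing suprema, and contains a positive multiple of each basis vector. The set $\PP(\iota)$ consists of the subprobability distributions on $\N$, with basis $(e_n)$. For $A=A_1\to\dots\to A_k\to\iota$, the web consists of the tuples $(\mu_1,\dots,\mu_k,n)$ with $\mu_i$ a finite multiset on the web of $A_i$. The elements of $\PP(A)$ are the power series with nonnegative coefficients mapping $\prod_i\PP(A_i)$ to $\PP(\iota)$. A term $\Gamma\vdash M:A$ denotes, compositionally, a power series $\rho\mapsto\sem{M}\rho$ with nonnegative coefficients. Fixpoints are suprema of iterates, and evaluation contexts act linearly. Finally,
\[
M\simeq M'\quad\text{iff}\quad\sem{M}=\sem{M'}\,.
\]

An irreducible term $\Gamma\vdash M:\iota$ is a numeral, or is $E[x\vec N]$ with $x\vec N$ of type $\iota$. In the latter case we add, for every $n$, a transition to $E[\underline{n}]$ with weight $1$, which records the \emph{call} $(x,\vec N,n)$. A \emph{run} $\pi$ is a finite sequence of reductions and such transitions ending in a numeral, its \emph{result}. Its weight $p(\pi)$ is the product of the probabilities of its coin tosses.

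\begin{definition}
Let $\sim$ be an equivalence on the terms of each context and type. Given $\Gamma\vdash M:\vec A\to\iota$, take fresh variables $\vec z:\vec A$. For $m\in\N$ and a finite multiset $D$ of calls with arguments taken up to $\sim$, let $H_\sim(M)(m,D)$ be the total weight of the runs of $M\vec z$ with result $m$ and multiset of calls $D$.

We call $\sim$ a \textbf{bisimulation} if $M\sim M'$ implies $H_\sim(M)=H_\sim(M')$.
\end{definition}

\begin{lemma}\label{lem:head}
For $\Gamma\vdash M:\iota$ and every environment $\rho$,
\begin{equation}\label{eq:head}
(\sem{M}\rho)_m=\sum_{\pi\text{ with result }m}p(\pi)\prod_{(x,\vec N,n)\text{ in }\pi}\rho(x)(\sem{\vec N}\rho)_n\,.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\Gamma$ and $\rho$, and call the right hand side $T(M)_m$. A reducible term denotes the average of its reducts. By linearity, $\sem{E[x\vec N]}\rho=\sum_n\rho(x)(\sem{\vec N}\rho)_n\,\sem{E[\underline n]}\rho$. Induction on a bound on the length of runs gives $T(M)\le\sem{M}\rho$.

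For the converse we adapt the usual adequacy relation. For $u\in\PP(A)$ and $\Gamma\vdash M:A$, define by induction on $A$
\[
u\lhd M\quad\text{iff}\quad u\le\sem{M}\rho\ \text{ and }\ u(\vec v)\le T(M\vec N)\text{ for all full argument lists }\vec v\lhd\vec N\,.
\]
We check that $\sem{M}(\rho,\vec v)\lhd M[\vec N/\Delta]$ whenever $\Gamma,\Delta\vdash M:A$ and $\vec v\lhd\vec N$, by induction on $M$. The first condition of $\lhd$ always follows from substitution and monotonicity. For $x$ in $\Gamma$, the second follows from $T(x\vec N)=\rho(x)(\sem{\vec N}\rho)$ and monotonicity. Variables of $\Delta$, numerals, coins and applications are immediate. Abstractions use that $T$ is invariant under deterministic reduction. So do fixpoints, together with the fact that $\{u\mid u\lhd M\}$ contains $0$ and is closed under increasing suprema. The remaining cases use $T(\mathsf{succ}\,M)_{n+1}=T(M)_n$ and
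\[
T(\mathsf{if}(M,P,z.Q)\vec N)=T(M)_0\,T(P\vec N)+\sum_nT(M)_{n+1}\,T(Q[\underline n/z]\vec N)\,,
\]
obtained by splitting runs. Taking $\Delta$ empty concludes.
\end{proof}

\begin{proposition}\label{prop:sound}
Every bisimulation is included in $\simeq$.
\end{proposition}
\begin{proof}
Let the size of a web element $(\vec\mu,n)$ be one plus the sum of the sizes of the members of $\vec\mu$. A coefficient of $\sem{M}$ is indexed by a monomial $\alpha$ in the coordinates of $\rho$ and a web element $b$. Let its size be the sum of the sizes of $b$ and of all factors of $\alpha$. Passing from $M$ to $M\vec z$ preserves coefficients and their sizes. We show by induction on size that related terms have the same coefficients.

Both sides of \eqref{eq:head} are power series, so it holds coefficientwise. A call contributes
\[
\sum_{\vec\mu}\rho(x)_{(\vec\mu,n)}\prod_i\prod_{b\in\mu_i}(\sem{N_i}\rho)_b\,.
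\]
So the coefficient $(\alpha,m)$ only involves coefficients $(\alpha',b)$ of arguments such that $\alpha'\cdot\rho(x)_{(\vec\mu,n)}$ divides $\alpha$ for some $\vec\mu$ containing $b$. These are smaller, hence depend only on the classes of the arguments. The coefficient $(\alpha,m)$ is thus determined by $H_\sim(M)$.
\end{proof}

\subsection{Reading back the calls}

For the converse we test terms on special points, modelled on the testing terms of \cite{ept}. We define them by induction on types.

An \emph{evaluation} on $\prod_i\PP(A_i)$ is a map $\vec u\mapsto u_i(\vec v)_m$, where $\vec v$ is a list of simple points. A \emph{simple point} of $\vec A\to\iota$ is a finite sum $\sum_ja_j\,f_j(\vec u)\,e_{n_j}$, where each $f_j$ is a finite product of evaluations, $a_j\ge0$, and $\sum_ja_j\le1$. A \emph{probe} is a finite subconvex combination of evaluations. Write $M\approx M'$ if $\sem{M\vec z}$ and $\sem{M'\vec z}$ agree on all environments of simple points. Then $\simeq$ is included in $\approx$.

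On a simple environment, \eqref{eq:head} can be iterated. A \emph{tree} for $(M,\rho,m)$ consists inductively of:
\begin{itemize}
\item a run of $M$ with result $m$;
\item for each of its calls $(x,\vec N,n)$, a summand $a\,f\,e_n$ of $\rho(x)$;
\item for each factor $u_i(\vec v)_{m'}$ of this $f$, a tree for $(N_i\vec z,\rho[\vec v/\vec z],m')$.
\end{itemize}
Its weight is the product of the weights of all its runs and all its coefficients $a$.

\begin{lemma}\label{lem:trees}
For $\rho$ simple, $(\sem{M}\rho)_m$ is the total weight of the trees for $(M,\rho,m)$.
\end{lemma}
\begin{proof}
Multiply by $\theta\in[0,1]$ every coefficient occurring in $\rho$, at any depth of nesting. Both quantities become power series in $\theta$ with nonnegative coefficients. By Lemma \ref{lem:head} they satisfy the same recursive equations. Each call contributes a factor $\theta$, so these equations determine the coefficients by induction on the degree. Set $\theta=1$.
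\end{proof}

The next lemma replaces the uniqueness of exponential polynomials. We use multi-index notation, with $0^0=1$ and $\binom{k}{j}\varphi^{k-j}=0$ unless $j\le k$.

\begin{lemma}\label{lem:atoms}
Let $(c_{\varphi,j})$ be an absolutely summable real family, indexed by $\varphi\in[0,1]^r$ and by $j$ in a finite subset of $\N^r$. If
\[
\sum_{\varphi,j}c_{\varphi,j}\binom{k}{j}\varphi^{k-j}=0\qquad\text{for all }k\in\N^r\,,
\]
then all $c_{\varphi,j}$ vanish.
\end{lemma}
\begin{proof}
The hypothesis says that $\sum c_{\varphi,j}\,(\partial^jf)(\varphi)/j!=0$ for every monomial $f$. This extends to smooth $f$, since polynomials approximate $f$ and finitely many of its derivatives uniformly on the cube. Suppose $c_{\varphi,j}\ne0$ with $|j|$ maximal. Take $f(x)=(x-\varphi)^j\chi((x-\varphi)/\delta)$, where $\chi$ is smooth, compactly supported, and equal to $1$ near $0$. As $\delta\to0$, the derivatives of $f$ of order at most $|j|$ stay uniformly bounded, and eventually vanish at each point other than $\varphi$. At $\varphi$ the only nonzero one is $\partial^jf=j!$. Dominated convergence gives $c_{\varphi,j}=0$, a contradiction.
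\end{proof}

\begin{proposition}\label{prop:complete}
The relation $\approx$ is a bisimulation.
\end{proposition}
\begin{proof}
It suffices to treat $M\approx M'$ of type $\iota$, in a context $\Gamma$. Fix a result $m$ and a list $(x_1,n_1),\dots,(x_r,n_r)$ of variables and answers. If $r=0$, the runs without calls are compared by taking $\rho=0$ in \eqref{eq:head}. So let $r\ge1$.

A \emph{numbered run} is a run with result $m$ and exactly $r$ calls, with a numbering of these calls such that the $i$-th has the form $(x_i,\vec N_i,n_i)$. The weights of the numbered runs of $M$ define a measure $\nu_M$ on the countable set of tuples $(\vec N_1,\dots,\vec N_r)$ up to $\approx$. Each value of $H_\approx(M)$ is a value of such a measure divided by a product of factorials, so it suffices to show $\nu_M=\nu_{M'}$.

\emph{Replicating the arguments.} Fix a simple environment $\rho$, and a probe $\ell_i$ on the arguments of each $x_i$. For $k\in\N^r$, $s\in[0,1/2]$ and $\varepsilon\in[0,1/(2r)]^r$, the environment
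\[
x\ \mapsto\ s\,\rho(x)+\sum_{i\,:\,x_i=x}\varepsilon_i\,\ell_i^{\,k_i}\,e_{n_i}
\]
is simple. The $m$-th coordinate of $\sem{M}$ on it is a power series in $s$ and $\varepsilon$, bounded by $1$. Let $G(s,k)$ be its coefficient of $\varepsilon_1\cdots\varepsilon_r$. It is finite, and the same for $M$ and $M'$.

By Lemma \ref{lem:trees}, $G(s,k)$ is a sum over the trees having, for each $i$, exactly one call that uses $\varepsilon_i\ell_i^{k_i}e_{n_i}$. We say that these calls are \emph{special}. The $i$-th has $k_i$ slots, each holding a summand of $\ell_i$ and a tree. A slot is \emph{busy} if it contains a special call. Deleting the slots that are not busy leaves a \emph{skeleton} $\kappa$. The possible skeletons, over all $k$, form a countable set. Let $j_\kappa\in\N^r$ list the numbers of busy slots, so that $|j_\kappa|<r$. The weight of $\kappa$, without the $\varepsilon_i$, has the form $c_\kappa s^{d_\kappa}$, where $d_\kappa$ counts its non-special calls to variables of $\Gamma$.

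By Lemma \ref{lem:trees} again, the fillings of one deleted slot of the $i$-th special call have total weight
\[
\varphi_{\kappa,i}(s)=\ell_i\bigl(\sem{\vec N}(s\rho,\vec v)\bigr)\in[0,1]\,.
\]
Here $\vec N$ lists the arguments of this call, and $\vec v$ the values of the variables introduced on the way to it. Choosing the places of the busy slots, we get
\[
G(s,k)=\sum_\kappa c_\kappa\,s^{d_\kappa}\binom{k}{j_\kappa}\varphi_\kappa(s)^{k-j_\kappa}\,.
\]
Taking for $k$ each of the finitely many values of $j_\kappa$ shows that $\sum_\kappa c_\kappa s^{d_\kappa}$ is finite.

\emph{Isolating the calls at the root.} Apply Lemma \ref{lem:atoms} to the difference of these expressions for $M$ and $M'$. For each $s$, the skeletons with $j_\kappa=0$ and a prescribed value of $\varphi_\kappa(s)$ have the same total weight on both sides. The $\varphi_\kappa$ are countably many tuples of power series converging on $[0,1]$. So for all but countably many $s\in(0,1/2)$, distinct ones take distinct values. For these $s$ and every tuple of power series $\varphi$, the sum
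\[
\sum_{\kappa\,:\,j_\kappa=0,\ \varphi_\kappa=\varphi}c_\kappa\,s^{d_\kappa}
\]
is thus the same for $M$ and $M'$. Let $s\to0$. By dominated convergence, only the skeletons with $d_\kappa=0$ remain.

In such a skeleton, all calls of the root run are special, as they are calls to variables of $\Gamma$. They have no busy slots, so there are no other calls. These skeletons are exactly the numbered runs. It follows that $\nu_M$ and $\nu_{M'}$ are finite. Evaluating $\varphi$ at $1$, we also see that they have the same image under
\[
\Phi_{\rho,\ell}:(\vec N_1,\dots,\vec N_r)\mapsto\bigl(\ell_i(\sem{\vec N_i}\rho)\bigr)_{1\le i\le r}\,.
\]

\emph{Separating the arguments.} We can make $\Phi_{\rho,\ell}$ injective on any finite set $F$ of tuples. Indeed, by definition of $\approx$, each pair of distinct tuples in $F$ is separated in some coordinate by a simple environment and an evaluation. On subconvex combinations of these finitely many environments, each of the differences is a nonzero power series in the coefficients of the combination. A generic combination $\rho$ therefore keeps them all nonzero. Then take for each $\ell_i$ a generic subconvex combination of the evaluations used in coordinate $i$.

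Given a tuple and $\delta>0$, choose $F$ containing it and carrying all but $\delta$ of each of $\nu_M$ and $\nu_{M'}$. As their images agree, the masses they give to the tuple differ by at most $\delta$. Hence $\nu_M=\nu_{M'}$.
\end{proof}

\begin{theorem}\label{th:bohm}
In probabilistic PCF, observational equivalence is the largest bisimulation. Moreover, for terms of any context and type,
\[
M\simeq M'\quad\text{iff}\quad H_\simeq(M)=H_\simeq(M')\,.
\]
\end{theorem}
\begin{proof}
We have ${\simeq}\subseteq{\approx}$, and the converse inclusion follows from Propositions \ref{prop:complete} and \ref{prop:sound}. So $\simeq$ is a bisimulation, and by Proposition \ref{prop:sound} the largest. Finally, $H_\simeq(M)$ determines $\sem{M}$ by Lemma \ref{lem:head}.
\end{proof}

\section{Epilogue: what is forgotten}\label{sec:epilogue}

Three kinds of information escape the counts. The first is the symmetry of the strategy itself. As observed in \cite{count}, the witnesses do not depend on it, and accordingly the isomorphism in Theorem \ref{th:main} is not asserted to preserve it. The second is causality in the presence of races, as in Example \ref{ex:race}. The third, for probabilistic PCF, is the order of the calls in a run, along with the runs that never return. Theorem \ref{th:bohm} shows that no further identifications arise, even from the infinite sums created by recursion.

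We have not determined the exact boundary of Theorem \ref{th:main}. Our proof uses local finiteness, and we do not know whether finiteness of the counts would suffice. Nor do we cover strategies that combine nondeterministic choices with joins between twins. There, the counts need not be exponential polynomials in the number of copies, and neither argument of Section \ref{sec:faithful} applies.

\end{document}
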